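\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\wh}{\widehat}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator*{\median}{median}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof of the Deterministic Sparse Fourier Transform\\
with an $\ell_\infty$ Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Nakos (ICALP 2020) showed that the Discrete Fourier Transform of a vector in $\C^n$ with polynomially bounded signal-to-noise ratio can be recovered, with the $\ell_\infty/\ell_1$ guarantee, from a fixed set of samples that is computable in polynomial time. We give short proofs of both of their recovery theorems.
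\begin{enumerate}
\item With $O(k^2\log^2 n)$ samples, recovery takes $O(k^2\log^3 n)$ time. The algorithm is greedy: $4k$ times, it takes the largest frequency in sight and subtracts it, once and for all.
\item With $O(k^2\log n)$ samples, iterative hard thresholding takes $O(n\log^2 n)$ time, which saves a factor of $k$ over the original bound.
\end{enumerate}
The only outside result we use is the FFT. We need no flat filters, no semi-equispaced Fourier transform, no schedule of thresholds and no advance estimate of the noise level.
\end{abstract}

\section{Introduction}

The Sparse Fourier Transform problem asks for the large coordinates of the spectrum $\wh x$ of a vector $x\in\C^n$, given access to only a few entries of $x$. When the entries may be chosen at random, $k\log^{O(1)}n$ of them suffice to approximate the top $k$ coordinates \cite{CT06}, and a comparable running time is possible; see \cite{GGIMS02,GMS05,HIKP12a,HIKP12b,IKP14,Kap17}, and \cite{CL26} for recent work in high dimension. Much less is known about deterministic schemes, in which one efficiently constructed sample set has to serve every input. We consider such schemes under the following error requirement, where $\wh x_{-k}$ is $\wh x$ with its $k$ largest coordinates set to zero.

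\begin{definition}[$\ell_\infty/\ell_1$ guarantee]
A vector $\wh x'$ meets the $\ell_\infty/\ell_1$ guarantee if
$\|\wh x-\wh x'\|_\infty\le\frac1k\|\wh x_{-k}\|_1$.
\end{definition}

\paragraph{Previous Work.}
For general linear measurements, Nelson, Nguyen and Woodruff \cite{NNW14} derived this guarantee from incoherent matrices, and Li and Nakos \cite{LN18} made the decoding sublinear. Even there, the number of measurements must grow quadratically in $k$ \cite{Gan08}. For Fourier measurements, Iwen \cite{Iwe10} gave a deterministic sublinear algorithm that samples a function of a continuous variable, and Merhi et al.\ \cite{MZIC19} treated vectors. Both obtain the weaker $\ell_2/\ell_1$ guarantee. A deterministic algorithm for continuous signals with a frequency gap appears in \cite{LSX25}.

The $\ell_\infty/\ell_1$ theorems for Fourier samples are due to Li and Nakos \cite{LN20}, and we know of no other proof of them. Their argument imports a flat filter and a hashing routine built on the semi-equispaced FFT. It determines, case by case, the distribution of the offset of one frequency from the bucket of another, and derandomizes a Chernoff bound for each pair of frequencies. It then lowers a threshold over $O(\log n)$ rounds, maintaining three invariants and assuming that $\|\wh x_{-k}\|_1$ is known up to a constant factor.

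\paragraph{Our Contribution.}
We reprove both recovery theorems of \cite{LN20} from scratch, with fewer parts. The hash functions come from one product potential, and the filters are products of geometric sums. Each decoder is then correct by the same count: if it missed a large frequency, there would be $4k+1$ frequencies above a level that only $4k$ can reach. The separate constructions of incoherent matrices in \cite{LN20} are not treated here.

\section{Technical Results}

\subsection{Preliminaries}

Throughout, $n\ge2$ is a power of $2$, $1\le k<n$, $[n]=\{0,\dots,n-1\}$, and logarithms are to base $2$. Indices of $x$ and $\wh x$ are read modulo $n$. Let $\|\theta\|$ be the distance from a real number $\theta$ to the nearest integer, and put $e(\theta)=\exp(-2\pi\sqrt{-1}\,\theta)$. With the unitary normalization of \cite{LN20}, the inversion formula reads
\begin{equation}\label{eq:inv}
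\sqrt n\,x_t=\sum_{g\in[n]}\wh x_g\,e(gt/n).
\end{equation}
Medians of complex numbers are taken in the real and imaginary parts separately, and all ties are broken arbitrarily. As is usual for the FFT, exact arithmetic, comparisons and evaluations of $e(\cdot)$ cost unit time.

\subsection{Our results}

Fix any constant $c>0$; the $O$-notation may depend on it. Write $\mu=\|\wh x_{-k}\|_1/k$. Neither algorithm is given $\mu$.

\begin{theorem}[Near-linear time, Section~\ref{sec:linear}]\label{thm:linear}
One can construct deterministically, in $\poly(n)$ time, a set $S\subseteq[n]$ of size $O(k^2\log n)$ with the following property. For every $x\in\C^n$ with $\|\wh x\|_\infty\le n^c\mu$, a deterministic algorithm that reads $x$ only on $S$ returns, in time $O(n\log^2n)$, a $4k$-sparse vector $\wh x'$ with $\|\wh x-\wh x'\|_\infty\le\mu$.
\end{theorem}

\begin{theorem}[Sublinear time, Section~\ref{sec:sublinear}]\label{thm:sublinear}
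One can construct deterministically, in $\poly(n)$ time, a set $S\subseteq[n]$ of size $O(k^2\log^2 n)$ with the following property. For every $x\in\C^n$ with $\|\wh x\|_\infty\le n^c\mu$, a deterministic algorithm that reads $x$ only on $S$ returns, in time $O(k^2\log^3n)$, a $4k$-sparse vector $\wh x'$ with $\|\wh x-\wh x'\|_\infty\le\mu$.
\end{theorem}

These are the two theorems of \cite{LN20}, except that the running time in the first is $O(nk\log^2n)$ there.

\section{Overview}

\paragraph{The algorithms.}
We choose $O(k\log n)$ dilations of the spectrum under which any two frequencies are seldom close. Sampling along the corresponding arithmetic progressions estimates every coordinate of a vector to within $O(1/k)$ times its $\ell_1$ norm. Hard thresholding turns this into Theorem~\ref{thm:linear}.

For Theorem~\ref{thm:sublinear}, consider two ways to spend $O(k\log n)$ samples on one dilation. A \emph{long} filter, of length $O(k\log n)$, leaks so little that it can estimate any given coordinate to the final accuracy. It does not tell us which coordinates to ask for. A \emph{short} filter, of length $O(k)$, can be applied at $\log n+1$ time shifts, and these spell out the bits of the largest frequency. It leaks too much to reveal the small ones.

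We use both. The short filter names the largest remaining frequency, the long filter gives its value, and we subtract it. That value never needs to be revised, and the subtraction touches only $O(\log n)$ buckets per dilation. This is the source of both the short analysis and the running time.\footnote{The sublinear algorithm in the arXiv version of \cite{LN20} recomputes the buckets of the residual for every round, dilation and shift. Its time analysis charges one hashing call per round and dilation. Charging all the shifts at the stated cost per call, we obtain $O(k^2\log^4n)$ for that algorithm. Subtracting each frequency only once avoids this extra logarithm.}

\paragraph{Sources of the ideas.}
Most of the ingredients are known. Hashing by dilation and filtering, and reading bits from phases, go back to \cite{GGIMS02,GMS05}. From \cite{LN20} we keep the plan of controlling all pairwise collisions by conditional expectations (compare \cite{PR08,NNW14}), and the choice of shifts. One-shot estimation with a sharp filter is from \cite{HIKP12a}, and voting appears there and in \cite{Iwe10}. Subtraction inside the buckets is from \cite{HIKP12b}, and it is restricted to nearby grid points as in \cite{DR93}. Powers of the Dirichlet kernel serve as filters in \cite{IKP14,IK14}, and residuals are bounded by fixed majorants in \cite{Kap17}. Greedy decoding with local updates is used in \cite{BI09}, and a separate sketch for point queries in \cite{LN18}. Section~\ref{sec:linear} is iterative hard thresholding \cite{BD09} applied to the estimator of \cite{NNW14}; see \cite{CLTZ26} for another $\ell_\infty$ analysis of that iteration. What we add is the pairing of the two filters in a one-pass greedy decoder, and the resulting proof.

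\section{Technical Toolkit}

The parameters are
\[
s=4k,\qquad B=128s,\qquad d=B\log n,\qquad \ell=\lceil c\log n\rceil+2 .
\]

\subsection{Heavy Frequencies}

If $\mu=0$, the hypothesis forces $x=0$, and both algorithms below return $0$. So assume $\mu>0$. For the analysis only, define
\[
\eta=\mu/3,\qquad u_g=\min\{1,\ |\wh x_g|/\eta\},
\]
and call $g$ \emph{heavy} if $u_g=1$, that is, if $|\wh x_g|\ge\eta$. The $k$ largest coordinates contribute at most $k$ to $\sum_g u_g$, and the others at most $k\mu/\eta=3k$. Hence
\begin{equation}\label{eq:count}
\sum_g u_g\le s,\qquad\text{and so there are at most $s$ heavy frequencies.}
\end{equation}
Treating heavy and non-heavy $g$ separately, and using $\|\wh x\|_\infty\le3n^c\eta\le2^\ell\eta$, we also have
\begin{equation}\label{eq:clip}
\min\{|\wh x_g|,\lambda\}\le\lambda u_g\quad\text{for all }\lambda\ge\eta,
\qquad\text{and in particular}\qquad |\wh x_g|\le2^\ell\eta\,u_g .
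\end{equation}

\subsection{Hash Functions}

We measure closeness on the circle by $\varphi(\theta)=\min\{1,(B\|\theta\|)^{-2}\}$, with $\varphi(0)=1$.

\begin{lemma}[Dilations]\label{lem:hash}
In $\poly(n)$ time one can find odd numbers $\sigma_1,\dots,\sigma_d\in[n]$ such that
\[
\frac1d\sum_{r=1}^d\varphi(\sigma_r\Delta/n)<\frac1{8s}\qquad\text{for all }\Delta\not\equiv0\pmod n .
\]
\end{lemma}

\begin{proof}
Let $N\ge2$ be the denominator of $\Delta/n$ in lowest terms. For a uniformly random odd $\sigma\in[n]$, the point $\sigma\Delta/n$ is uniform, modulo $1$, on the $N/2$ odd multiples of $1/N$. Since $\varphi$ is even and non-increasing on $[0,1/2]$,
\[
\E_\sigma\varphi(\sigma\Delta/n)\le\frac4N\sum_{j=1}^{N/2}\varphi(j/N)\le4\int_0^{1/2}\varphi(\theta)\,d\theta\le\frac8B .
\]
Choose $\sigma_1,\sigma_2,\dots$ in turn, trying all odd values of $\sigma_r$ to minimize
\[
\Phi_r=\sum_{\Delta=1}^{n-1}\ \prod_{i=1}^r\bigl(1+\varphi(\sigma_i\Delta/n)\bigr).
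\]
All numbers involved are rationals with $\poly(n)$ bits. The minimum is at most the average, so $\Phi_r\le(1+8/B)\Phi_{r-1}$. As $\Phi_0<n$, we get $\Phi_d<n\exp(8\log n)<n^{13}$. Finally $2^t\le1+t$ on $[0,1]$, so every $\Delta$ satisfies
\[
\sum_{r=1}^d\varphi(\sigma_r\Delta/n)\le\log\Phi_d<13\log n=\frac{13d}{128s}<\frac d{8s}.\qedhere
\]
\end{proof}

\subsection{Filter Functions}

All our filters are built from the geometric sum $D_m(\theta)=\frac1m\sum_{j\in[m]}e(j\theta)$. For non-integer $\theta$ we have $|D_m(\theta)|=|\sin\pi m\theta|/(m|\sin\pi\theta|)$ and $|\sin\pi\theta|\ge2\|\theta\|$, so
\begin{equation}\label{eq:D}
|D_m(\theta)|\le\min\Bigl\{1,\frac1{2m\|\theta\|}\Bigr\}.
\end{equation}
In particular $|D_B|^2\le\varphi$.

\section{Near-Linear-Time Algorithm}\label{sec:linear}

Let $p_t$ be the probability that $\sigma_r(j+j')\equiv t\pmod n$, where $r\in\{1,\dots,d\}$ and $j,j'\in[B]$ are independent and uniform. The sample set $S$ is the support of $p$, and $p$ is computed along with it. Thus $|S|\le2Bd=O(k^2\log n)$. The function
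\[
\kappa(\Delta)=\sum_tp_t\,e(\Delta t/n)=\frac1d\sum_{r=1}^dD_B(\sigma_r\Delta/n)^2
\]
satisfies $\kappa(0)=1$ and, by Lemma~\ref{lem:hash}, $|\kappa(\Delta)|<1/(8s)$ for $\Delta\not\equiv0$.

The algorithm starts from $z=0$ and performs the following round $\ell+1$ times. It computes
\[
y_f=z_f+\sum_{t\in S}p_t\,e(-ft/n)\Bigl(\sqrt n\,x_t-\sum_gz_g\,e(gt/n)\Bigr),\qquad f\in[n],
\]
and lets the new $z$ be $y$ with all but its $s$ largest coordinates set to zero. It outputs the last $z$.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
A round consists of two FFTs and a sort, so the total time is $O(n\log^2n)$.

Suppose that a round begins with $\|\wh x-z\|_1\le8s\lambda$ for some $\lambda\ge\eta$. By \eqref{eq:inv},
\[
|y_f-\wh x_f|=\Bigl|\sum_{g\ne f}\kappa(g-f)(\wh x_g-z_g)\Bigr|\le\lambda\qquad\text{for all }f.
\]
Every discarded $f$ has $|\wh x_f|\le3\lambda$. Otherwise $y$ would exceed $2\lambda$ in magnitude at $f$ and at the $s$ retained coordinates, and these $s+1$ frequencies would all be heavy, contradicting \eqref{eq:count}. So the new error is at most $\lambda$ at a retained coordinate and, by \eqref{eq:clip}, at most $3\lambda u_f$ at a discarded coordinate $f$. The round therefore ends with
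\[
\|\wh x-z\|_\infty\le3\lambda,\qquad\|\wh x-z\|_1\le s\lambda+3s\lambda=8s\cdot\frac\lambda2 .
\]
Initially $\|\wh x\|_1\le2^\ell\eta s$ by \eqref{eq:count} and \eqref{eq:clip}. Hence we may take $\lambda=2^\ell\eta,\ 2^{\ell-1}\eta,\dots,\eta$ in the successive rounds, and the last one gives $\|\wh x-z\|_\infty\le3\eta=\mu$.
\end{proof}

\section{Sublinear-Time Algorithm}\label{sec:sublinear}

\subsection{Buckets}

For an integer $m\ge1$, consider the filter
\[
G(\theta)=D_B(\theta)^2D_m(\theta)^\ell=\sum_{j\in[L]}\gamma_j\,e(j\theta),\qquad L=2B+\ell(m-1).
\]
The coefficients $\gamma_j$ are nonnegative and sum to $1$, and they are computed along with the sample set. The closed form of $D_m$ gives any value of $G$ in $O(\log n)$ time. Let $M$ be the least power of $2$ with $M\ge16L$.

A \emph{bucket} is a pair $(r,b)$ with $1\le r\le d$ and $b\in[M]$. The \emph{offset} of a frequency $g$ from it is $o_r(g,b)=\sigma_rg/n-b/M$. The \emph{value} of the bucket at shift $q$ is
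\begin{equation}\label{eq:bucket}
U_r(b,q)=\sqrt n\sum_{j\in[L]}\gamma_j\,x_{\sigma_rj+q}\,e(-jb/M)
=\sum_g\wh x_g\,G(o_r(g,b))\,e(gq/n),
\end{equation}
where the second equality is \eqref{eq:inv}. For fixed $r$ and $q$, all $M$ values are obtained from $L$ samples by one FFT of length $M$.

Say that $g$ is \emph{near} the bucket $(r,b)$ if $\|o_r(g,b)\|<1/m$, and \emph{far} from it otherwise. In the far case $|D_m(o_r(g,b))|\le1/2$ by \eqref{eq:D}, so \eqref{eq:clip} gives
\begin{equation}\label{eq:far}
|\wh x_g\,D_m(o_r(g,b))^\ell|\le\eta\,u_g\qquad\text{if $g$ is far from $(r,b)$.}
\end{equation}
For each $f$ and $r$, let $h_r(f)\in[M]$ minimize $\|o_r(f,\cdot)\|$. The next lemma is the only place in this section where the choice of dilations matters.

\begin{lemma}[Isolation]\label{lem:iso}
For every $f$, more than $d/2$ of the indices $r$ have the following properties, where $\theta_g=o_r(g,h_r(f))$.
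\begin{enumerate}
\item[(i)] $|G(\theta_f)|\ge4/5$.
\item[(ii)] $\sum_{g\ne f}u_g|D_B(\theta_g)|^2\le1/4$.
\item[(iii)] $\|\theta_g\|\ge1/B$ for every heavy $g\ne f$.
\end{enumerate}
We call such an $r$ \emph{good for $f$}.
\end{lemma}

\begin{proof}
Since $\|\theta_f\|\le1/(2M)$, we have $|G(\theta_f)-1|\le2\pi L\|\theta_f\|\le\pi/16<1/5$. So (i) holds for every $r$.

Put $\delta_g=\|\sigma_r(g-f)/n\|=\|\theta_g-\theta_f\|$. By Lemma~\ref{lem:hash} and \eqref{eq:count}, the sum $\sum_{g\ne f}u_g\varphi(\delta_g)$ has average less than $1/8$ over $r$. It is therefore at most $1/4$ for more than half of the $r$; fix one of them. As $\|\theta_f\|\le1/(2B)$, we have $\|\theta_g\|\ge\delta_g/2$ whenever $\delta_g\ge1/B$. For all other $g$ we have $\varphi(\delta_g)=1$. In both cases \eqref{eq:D} gives $|D_B(\theta_g)|^2\le\varphi(\delta_g)$, which proves (ii). A heavy $g\ne f$ has $\varphi(\delta_g)\le1/4$, hence $\delta_g\ge2/B$, which proves (iii).
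\end{proof}

We compute two tables of bucket values, with the same dilations.
\begin{center}
\begin{tabular}{|l|c|c|l|}
\hline
Table & $m$ & $L$ and $M$ & Shifts $q$\\ \hline
long & $B$ & $O(k\log n)$ & $0$\\ \hline
short & $\lceil B/\ell\rceil$ & $O(k)$ & $Q=\{0,1,2,4,\dots,n/2\}$\\ \hline
\end{tabular}
\end{center}
For the short table, note that $L<3B$. The sample set $S$ consists of the indices $\sigma_rj+q$ that occur in \eqref{eq:bucket} for either table. Each table takes $O(dk\log n)=O(k^2\log^2n)$ samples and $O(k^2\log^3n)$ time.

\subsection{Estimation and Location}

\begin{lemma}[Estimation]\label{lem:est}
Given the long table and any $f\in[n]$, one can compute in $O(d\log n)$ time a number $y_f$ with $|y_f-\wh x_f|\le\eta$.
\end{lemma}

\begin{proof}
Let
\[
y_f=\median_r\ \frac{U_r(h_r(f),0)}{G(o_r(f,h_r(f)))} .
\]
Suppose that $r$ is good for $f$. Then $|\wh x_gD_m(\theta_g)^\ell|\le\eta u_g$ for every $g\ne f$. Indeed, if $g$ is not heavy then $|\wh x_g|=\eta u_g$. If $g$ is heavy, it is far from the bucket by (iii), because $m=B$, and \eqref{eq:far} applies. By (ii), the terms $g\ne f$ in \eqref{eq:bucket} have total magnitude at most $\eta/4$. By (i), the $r$-th quotient is then within $5\eta/16$ of $\wh x_f$. A majority of the $r$ are good, so $|y_f-\wh x_f|\le\sqrt2\cdot5\eta/16<\eta$.
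\end{proof}

\begin{lemma}[Location]\label{lem:loc}
There is an $O(\log n)$-time procedure \textsc{Locate} that maps any complex numbers $(v_q)_{q\in Q}$ to a frequency. It returns $f$ whenever some $A\in\C$ satisfies $|v_q-A\,e(fq/n)|<|A|/2$ for all $q\in Q$.
\end{lemma}

\begin{proof}
We read the bits of $f$ starting from the least significant. Suppose that $f'=f\bmod2^i$ is known, where $0\le i<\log n$. Let $q=n/2^{i+1}$ and $v=v_q\,e(-f'q/n)$. The number $e((f-f')q/n)$ equals $1$ if the next bit is $0$, and $-1$ if it is $1$. So $v$ is at distance less than $|A|/2$ from $A$ or from $-A$, respectively, while $v_0$ is at distance less than $|A|/2$ from $A$. Hence the bit is $0$ exactly when $|v-v_0|<|v+v_0|$.
\end{proof}

\subsection{Putting the Pieces Together}

From now on, $G$, $M$, $m$ and the buckets are those of the short table. The long table is never modified, and is used only to compute the numbers $y_f$. The decoder is Algorithm~\ref{alg:peel}. Votes start at zero and are never withdrawn, and a bucket may vote repeatedly for the same frequency.

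\begin{algorithm}[ht]
\caption{Greedy recovery}\label{alg:peel}
\begin{algorithmic}
\Procedure{Vote}{$r,b$}
  \State give one vote to $f=\textsc{Locate}\bigl((V_r(b,q))_{q\in Q}\bigr)$
  \State if $f$ now has more than $d/2$ votes for the first time, make it a \emph{candidate} and compute $y_f$
\EndProcedure
\Statex
\State $V\gets$ the short table; \quad $P\gets\emptyset$
\State call \Call{Vote}{$r,b$} for every bucket $(r,b)$
\While{$|P|<s$ and some candidate lies outside $P$}
  \State choose a candidate $g\notin P$ with $|y_g|$ largest, and add it to $P$
  \For{every bucket $(r,b)$ that $g$ is near}
    \State $V_r(b,q)\gets V_r(b,q)-y_g\,G(o_r(g,b))\,e(gq/n)$ for all $q\in Q$
    \State \Call{Vote}{$r,b$}
  \EndFor
\EndWhile
\State \Return $\wh x'$, equal to $y_g$ at $g\in P$ and to $0$ elsewhere
\end{algorithmic}
\end{algorithm}

\begin{lemma}[The largest remaining frequency is a candidate]\label{lem:top}
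Consider a moment at which the condition of the while loop is tested. Suppose that all members of $P$ are heavy, that $f$ maximizes $|\wh x_f|$ outside $P$, and that $\lambda=|\wh x_f|\ge\eta$. Then $f$ is a candidate.
\end{lemma}

\begin{proof}
Let $r$ be good for $f$, let $b=h_r(f)$, and put $\theta_g=o_r(g,b)$. The bucket currently holds
\[
V_r(b,q)=\sum_gw_g\,G(\theta_g)\,e(gq/n),\qquad
w_g=\begin{cases}\wh x_g-y_g&\text{if $g\in P$ and $g$ is near $(r,b)$,}\\ \wh x_g&\text{otherwise.}\end{cases}
\]
We claim that $|w_gD_m(\theta_g)^\ell|\le\lambda u_g$ for all $g$.
\begin{itemize}
\item If $g\notin P$, then $|w_g|=|\wh x_g|\le\lambda$, and \eqref{eq:clip} applies.
\item If $g\in P$ is near, then $|w_g|\le\eta\le\lambda$ by Lemma~\ref{lem:est}, and $u_g=1$.
\item If $g\in P$ is far, then \eqref{eq:far} applies.
\end{itemize}
By Lemma~\ref{lem:iso}(ii), the terms $g\ne f$ have total magnitude at most $\lambda/4$. The term of $f$ is $A\,e(fq/n)$ with $A=\wh x_fG(\theta_f)$, and $|A|/2\ge2\lambda/5>\lambda/4$ by Lemma~\ref{lem:iso}(i). A bucket votes after each change to its contents, so by Lemma~\ref{lem:loc} the latest vote of $(r,b)$ went to $f$. This holds for more than $d/2$ indices $r$.
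\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sublinear}]
The output is $s$-sparse, and its error on $P$ is at most $\eta$. It remains to show that $|\wh x_f|\le3\eta=\mu$ outside the final set $P$.

Suppose that some $f_0$ with $|\wh x_{f_0}|>3\eta$ never enters $P$. We show by induction that the loop runs $s$ times and adds only heavy frequencies. Assume that $|P|<s$ and that all members of $P$ are heavy. The largest frequency $f$ outside $P$ has $|\wh x_f|>3\eta$, and it is a candidate by Lemma~\ref{lem:top}. So the loop continues, and the frequency $g$ that it chooses satisfies
\[
|\wh x_g|\ge|y_g|-\eta\ge|y_f|-\eta\ge|\wh x_f|-2\eta>\eta .
\]
This completes the induction. At the end, $P\cup\{f_0\}$ consists of $s+1$ heavy frequencies, contradicting \eqref{eq:count}.

\medskip\noindent\textbf{Number of Measurements.}
Only the two tables access $x$, and they use $O(k^2\log^2n)$ samples. The set $S$ is determined by the dilations, which Lemma~\ref{lem:hash} finds in $\poly(n)$ time.

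\medskip\noindent\textbf{Running Time.}
The tables take $O(k^2\log^3n)$ time. For each $r$, a frequency is near at most $2M/m+1=O(\ell)$ buckets, and these are cyclically consecutive. So the total number of votes is $dM+O(sd\ell)=O(dk\log n)$. Keeping the counts in a balanced search tree, each vote and the update preceding it cost $O(\log n)$ time. A candidate needs more than $d/2$ votes, so there are only $O(k\log n)$ candidates, and each is estimated once, in $O(d\log n)$ time. Scanning the candidates in all iterations takes $O(k^2\log n)$ time. The total is $O(dk\log^2n)=O(k^2\log^3n)$.
\end{proof}

\section{Open Problems}

Can sublinear time be achieved with the $O(k^2\log n)$ samples of Theorem~\ref{thm:linear}? Both of our tables exceed that budget by a logarithmic factor. It would also be useful to find dilations as in Lemma~\ref{lem:hash} in $\poly(k,\log n)$ time, since the construction of the sample set would then be sublinear as well.

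\end{document}
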